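\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Non-real zeros for the vertex counts of random polygons and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gusakova and Th\"ale proved that the number of vertices of a random convex chain in a triangle is a sum of independent Bernoulli variables. We show that the corresponding statement for the convex hull of $n$ random points in a convex body is false in every dimension $d\geq2$, for an open dense set of bodies and all large $n$. In the plane, a positive proportion of the zeros of the generating polynomial are non-real, and the cause is a phase transition which can be detected from the affine curvature of the boundary. For $d\geq3$, even log-concavity fails. The same results hold for Poisson samples.
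\end{abstract}

\section{Introduction}

Let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with nonempty interior. In the \emph{uniform model} we sample $n$ independent uniform points of $K$, and in the \emph{Poisson model} we sample a Poisson process of intensity $n$ in $K$. In either case $N$ is the number of vertices of the convex hull of the sample, and we write
\begin{equation}
G_{K,n}(z)=\mathbb E[z^N].
\end{equation}
This is a polynomial in the uniform model and an entire function in the Poisson model. If $N$ is distributed as a sum of independent Bernoulli variables, then all zeros of $G_{K,n}$ lie in $(-\infty,0]$, and for polynomials the converse holds too. Such a representation is very useful: it gives log-concavity, a Berry--Esseen bound, a local limit theorem and tail estimates all at once (see Pitman \cite{pitman}).

Starting from an exact formula of Buchta \cite{buchta}, Gusakova and Th\"ale found that a closely related variable has this structure:

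\begin{theorem}[\cite{gt}]\label{chain}
Take the convex hull of two vertices of a triangle and $n$ independent uniform points in it. The number of random points which are vertices of this hull has a generating polynomial with only real zeros.
\end{theorem}

This raises the question of whether $G_{K,n}$ has only real zeros for a general $K$. Gusakova, Reitzner and Th\"ale \cite{grt} used Theorem \ref{chain} to prove the optimal Berry--Esseen bound for $N$ when $K$ is a polygon, and Th\"ale \cite{thale} has since proved that bound for all planar $K$ by another method. It is remarked in \cite{grt} that the connection with orthogonal polynomials behind Theorem \ref{chain} does not persist for other polygons. However, we know of no body for which a non-real zero has been shown to exist. We answer the question in the negative, in every dimension and for most bodies in the topology of the Hausdorff metric.

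We begin with the plane. For $U\subset\mathbb C$, let $\nu_{K,n}(U)$ be the number of zeros of $w\mapsto G_{K,n}(n^2w)$ in $U$, counted with multiplicity. All of the following results hold in both models.

\begin{theorem}\label{generic}
Let $U\subset\mathbb C$ be an open set containing $(0,\infty)$. For an open dense set of planar convex bodies $K$, we have:
\begin{equation}\label{manyzeros}
\liminf_{n\to\infty}\frac{\nu_{K,n}(U)}n>0.
\end{equation}
\end{theorem}

There are no zeros on $(0,\infty)$, so the choice $U=\mathbb C\setminus(-\infty,0]$ gives at least $cn$ non-real zeros for some $c=c(K)>0$. One may equally take for $U$ an arbitrarily thin sector about the positive axis.

For two explicit classes of bodies, the zeros accumulate at a definite point of the positive axis. A \emph{corner} of a planar convex body is a boundary point with more than one supporting line. We call $K$ a \emph{smooth oval} if its support function $h(\theta)$ is of class $C^4$ and $r=h+h''$ is positive. Its \emph{affine curvature} is then $\mu=(g+g'')/r$, where $g=r^{-1/3}$.

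\begin{theorem}\label{explicit}
Let $K$ be a planar convex body of one of the following kinds.
\begin{enumerate}
\item[(a)] $K$ is a proper subset of a convex body $L$, and agrees with $L$ outside the disc of radius $\rho$ about a corner $p$ of $L$. Here $\rho=\rho(L,p)>0$ is sufficiently small.
\item[(b)] $K$ is a smooth oval whose affine curvature is negative somewhere.
\end{enumerate}
Then there is a $w_c>0$ such that \eqref{manyzeros} holds for every open set $U$ containing $w_c$.
\end{theorem}

A triangle with a small corner cut off is an example of (a). The oval with $h(\theta)=1+\frac1{10}\cos3\theta$ is an example of (b), since at $\theta=0$ we have $g+g''=r^{-4/3}(r-r''/3)$ with $r=1/5$ and $r''=36/5$.

In higher dimensions a much weaker property already fails.

\begin{theorem}\label{higher}
Let $d\geq3$. There is an open dense set of convex bodies $K\subset\mathbb R^d$ for each of which there is a $k$ such that, for all large $n$:
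\begin{equation}
P(N=k)^2<P(N=k-1)\,P(N=k+1).
\end{equation}
\end{theorem}

Sums of independent Bernoulli variables are log-concave, so Theorems \ref{generic} and \ref{higher} together give:

\begin{corollary}\label{main}
Let $d\geq2$. For every $K$ in an open dense set of convex bodies in $\mathbb R^d$ and all $n\geq n_0(K)$, the variable $N$ is not distributed as a sum of independent Bernoulli variables.
\end{corollary}

The planar proofs follow the principle of Yang and Lee \cite{yanglee} that a limiting free energy is analytic wherever the zeros stay away. We look at $z$ of order $n^2$, where the weight $z^N$ favors samples with a linear number of vertices. The hull then has to trade area against affine perimeter, and the free energy is the value of a variational problem over the convex subsets of $K$. For small $z/n^2$ the optimal subset nearly fills $K$. As $z/n^2$ grows it may pull away from part of $\partial K$, and this destroys analyticity. We never have to solve the variational problem in order to see this. Since the zeros we find have modulus of order $n^2$, they are consistent with the limit theorems above, which concern $z$ near $1$.

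The variational problem has a history. B\'ar\'any \cite{barany} showed that the probability of convex position is governed by the subset of $K$ of largest affine perimeter, and our estimates follow his method of tangent triangles. That subset is studied further in \cite{bp}, and Morin \cite{morin} treats polygons for which it misses a side. The functional combining area and affine perimeter is due to Marckert and Morin \cite{mm}, who prove the corresponding asymptotics for chains in a triangle and state conjectures for general $K$. We need a generating function version for general $K$, and we prove it in full (Lemma \ref{freeenergy}).

Theorem \ref{higher} is more elementary, and comes from the volumes of the largest inscribed polytopes with $k$ vertices. That argument is unavailable in the plane, where these volumes are concave in $k$ by Dowker's theorem \cite{dowker}. We do not decide whether $N$ is always log-concave in the plane. Nor do we decide real-rootedness for special bodies such as ellipses, whose free energy is analytic (Lemma \ref{oval}).

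\section{Notation and definitions}

We take $d=2$ until Section \ref{highersec}. We write $|C|$ for the volume of $C$ and $h_C$ for its support function. The set of nonempty compact convex subsets of $K$ is denoted by $\mathcal C(K)$; it is compact in the Hausdorff metric.

\begin{definition}
Let $m\geq4$ be a power of $2$, and put $\delta=2\pi/m$ and $\theta_i=i\delta$, with indices modulo $m$. For a nonempty compact convex set $C$, let $\ell_i$ be the supporting line with outer normal at angle $\theta_i$, and let $C^m$ be the polygon bounded by these lines. Given \emph{contact points} $x_i\in C\cap\ell_i$, the \emph{tangent triangle} $T_i$ is the possibly degenerate triangle with vertices $x_i$, $\ell_i\cap\ell_{i+1}$, $x_{i+1}$.
\end{definition}

The $T_i$ lie in $C^m$ and have disjoint interiors. If $\tau_i$ is the counterclockwise unit vector along $\ell_i$, then for some $\alpha_i,\beta_i\geq0$:
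\begin{equation}\label{legs}
x_{i+1}-x_i=\alpha_i\tau_i+\beta_i\tau_{i+1},\qquad |T_i|=\tfrac12\alpha_i\beta_i\sin\delta.
\end{equation}
The angle of $T_i$ at $\ell_i\cap\ell_{i+1}$ is $\pi-\delta\geq\pi/2$, so $\alpha_i,\beta_i\leq\diam C$. Hence every point of $T_i$ is within distance $\delta\diam C$ of $\ell_i$, and every point of $C^m$ is within the same distance of $C$. Contact points add under Minkowski addition, and therefore so do the $\alpha_i$ and the $\beta_i$. For a disc of radius $R$ we have $\alpha_i=\beta_i=R\tan(\delta/2)$.

\begin{definition}
Let $A_m(C)$ be the maximum of $\sum_i|T_i|^{1/3}$ over all choices of contact points, and let $A(C)=\inf_mA_m(C)$.
\end{definition}

This is Blaschke's description \cite{blaschke} of half the affine perimeter. The next two lemmas are classical (see \cite{blaschke,lutwak}); we derive them from the definition just given.

\begin{lemma}\label{Abasic}
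We have $A_{2m}\leq A_m$. The functions $A_m$ and $A$ are upper semicontinuous, translation invariant, homogeneous of degree $2/3$, and bounded on $\mathcal C(K)$.
\end{lemma}

\begin{proof}
Choose contact points at level $2m$. Those of even index are contact points at level $m$, and each resulting triangle $T$ contains two triangles of level $2m$. Suppose the new supporting line divides the two legs of $T$ in proportions $\lambda_1$ and $\lambda_2$, and the new contact point divides the resulting segment in proportion $\lambda_3$, all measured counterclockwise. The two smaller triangles have areas $|T|\prod_j\lambda_j$ and $|T|\prod_j(1-\lambda_j)$. By the inequality of means, the cube roots of these areas sum to at most $|T|^{1/3}$. Thus $A_{2m}\leq A_m$.

Limits of contact points are contact points, so $A_m$ is upper semicontinuous, and hence so is $A$. The other assertions follow from \eqref{legs}.
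\end{proof}

\begin{lemma}\label{Asmooth}
For a smooth oval, $A(K)=\frac12\int_0^{2\pi}r^{2/3}\,d\theta$. For any nonempty compact convex $C$ and any positive $2\pi$-periodic function $g$ of class $C^2$:
\begin{equation}\label{dual}
A(C)\leq\frac13\int_0^{2\pi}(g+g'')h_C\,d\theta+\frac16\int_0^{2\pi}g^{-2}\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
For a smooth oval, $\alpha_i$ and $\beta_i$ both equal $(1+o(1))r(\theta_i)\delta/2$ uniformly in $i$, which gives the first claim. In general, \eqref{legs} and the inequality of means give:
\begin{equation}
|T_i|^{1/3}\leq\tfrac12\delta^{1/3}(\alpha_i+\beta_i)^{2/3}\leq\tfrac13g(\theta_i)(\alpha_i+\beta_i)+\tfrac16\delta g(\theta_i)^{-2}.
\end{equation}
The side of $C^m$ on $\ell_i$ has length $\beta_{i-1}+\alpha_i$, and these lengths are the atoms of the measure $h_{C^m}+h_{C^m}''$. Their sum is bounded, so $\sum_ig(\theta_i)(\alpha_i+\beta_i)=\int(g+g'')h_{C^m}\,d\theta+o(1)$. Now sum over $i$ and let $m\to\infty$.
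\end{proof}

A \emph{chain} in a triangle with two marked vertices is a set of points of the triangle which, together with the marked vertices, is in convex position. In $T_i$ we mark $x_i$ and $x_{i+1}$. We use the following formula of B\'ar\'any, Rote, Steiger and Zhang.

\begin{lemma}[\cite{brsz}]\label{chainvolume}
The set of ordered $j$-tuples forming a chain in a triangle $T$ has Lebesgue measure $(2|T|)^j/(j!\,(j+1)!)$.
\end{lemma}

The two models can be handled together with the following notation.

\begin{definition}
Let $I_k(z)=\frac1{k!}\int_{K^k}z^{N(y_1,\ldots,y_k)}\,dy$, with $I_0=1$. For $a,v\geq0$, set:
\begin{align}
\text{Uniform model:}\quad&Z_n(z)=n^nI_n(z),&\Phi(a,v)&=\inf_{u>0}\,(3au^{1/3}+vu-\log u),\\
\text{Poisson model:}\quad&Z_n(z)=\sum_{k\geq0}n^kI_k(z),&\Phi(a,v)&=3a+v.
\end{align}
\end{definition}

In both models $Z_n$ is a positive constant times $G_{K,n}$. For $(a,v)\neq(0,0)$ we have:
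\begin{equation}\label{saddle}
\Phi(a,v)=3au^{1/3}+vu-\log u\quad\text{at }u=u(a,v).
\end{equation}
Here $u(a,v)=1$ in the Poisson model, and in the uniform model $u(a,v)$ is the positive solution of $au^{1/3}+vu=1$. By the implicit function theorem, $\Phi$ is real analytic near each such $(a,v)$, with $\partial_a\Phi=3u^{1/3}>0$ and $\partial_v\Phi=u>0$. In the uniform model $\Phi$ tends to $\Phi(0,0)=-\infty$ at the origin. So in both models $e^\Phi$ is continuous on the closed quadrant.

\begin{definition}
For $t\geq0$ and $w\geq0$, the \emph{free energy} of $K$ is:
\begin{equation}\label{variational}
F_K(t)=\max_{C\in\mathcal C(K)}\Phi(tA(C),|C|),\qquad f_K(w)=F_K\bigl((2w)^{1/3}\bigr).
\end{equation}
\end{definition}

The maximum is attained by Lemma \ref{Abasic}. Clearly $F_K(t)$ is finite and nondecreasing in both $t$ and $K$, and $F_K(0)=\Phi(0,|K|)$ determines $|K|$.

\begin{lemma}\label{continuity}
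The function $F_K$ is continuous on $[0,\infty)$. If $K_j\to K$ are convex bodies, then $F_{K_j}(t)\to F_K(t)$ for every $t$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of the bounded set $\{(A(C),|C|):C\in\mathcal C(K)\}$. By homogeneity, $F_{sK}(t)=\max_{(a,v)\in\Gamma}\Phi(s^{2/3}ta,s^2v)$, which is jointly continuous in $s>0$ and $t\geq0$. If the origin is placed in the interior of $K$, then for every $\epsilon\in(0,1)$ we eventually have $(1-\epsilon)K\subset K_j\subset(1+\epsilon)K$. The second claim follows by monotonicity.
\end{proof}

\begin{definition}
Let $U\subset\mathbb C$ be open. We call $K$ \emph{$U$-regular} if there is a subharmonic function $\varphi$ on $\mathbb C$ which is harmonic on $U$, satisfies $\varphi(w)\leq f_K(|w|)$ for all $w$, and equals $f_K$ on $(0,\infty)$.
\end{definition}

If $K$ is $U$-regular, then $f_K$ is real analytic on $U\cap(0,\infty)$.

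\section{Proofs}

The planar theorems rest on four lemmas. The first two connect the zeros with the variational problem, and the last two produce singularities.

\begin{lemma}\label{freeenergy}
For every planar convex body $K$ and every $w>0$:
\begin{equation}
\lim_{n\to\infty}\frac1n\log Z_n(n^2w)=f_K(w).
\end{equation}
\end{lemma}

\begin{lemma}\label{zeros}
Let $U\subset\mathbb C$ be open. If $K$ is not $U$-regular, then \eqref{manyzeros} holds. Moreover, the $U$-regular bodies form a closed subset of the space of planar convex bodies.
\end{lemma}

\begin{lemma}\label{corner}
If $K$ is as in Theorem \ref{explicit}(a), then $F_K$ is not real analytic on $(0,\infty)$.
\end{lemma}

\begin{lemma}\label{oval}
For a smooth oval $K$, the function $F_K$ is real analytic on $(0,\infty)$ if and only if $\mu\geq0$ everywhere.
\end{lemma}

In either case of Theorem \ref{explicit}, Lemmas \ref{corner} and \ref{oval} give a point $w_c>0$ at which $f_K$ is not analytic. Then $K$ is not $U$-regular for any open $U\ni w_c$, and the theorem follows from Lemma \ref{zeros}.

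For Theorem \ref{generic}, the bodies which are not $U$-regular form an open set and satisfy \eqref{manyzeros}, by Lemma \ref{zeros}. By Lemma \ref{corner} this set contains every polygon with a sufficiently small corner cut off, so it is dense.

\subsection{Proof of Lemma \ref{freeenergy}}

\begin{proof}
Put $z=n^2w$ and $t=(2w)^{1/3}$, so that $2nz=(nt)^3$.

We first prove the upper bound. Fix $m$, and let $\eta_m=m^{-1}+\sup_{C\in\mathcal C(K)}(|C^m|-|C|)$. These numbers are positive and decrease to $0$.

For almost every $k$-tuple of points with $k\geq1$, the contact points of its hull are unique. They are $q\leq m$ distinct points $y_1,\ldots,y_q$ of the tuple. Let $Q$ be their convex hull. Then $Q$ has the same supporting lines $\ell_i$ and the same tangent triangles $T_i$ as the whole hull. The other vertices of the hull form chains in the $T_i$, say of sizes $j_i$, and the remaining $l$ points lie in $Q^m$. There are $k!/(q!\,l!\prod_ij_i!)$ ways to assign these roles to the labels. By Lemma \ref{chainvolume}, we get:
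\begin{equation}\label{upper}
n^kI_k(z)\leq\sum_{q=1}^m\frac{(nz)^q}{q!}\int_{K^q}\ \sum_{j_1+\cdots+j_m+l=k-q}\frac{(n|Q^m|)^l}{l!}\prod_i\frac{((nt)^3|T_i|)^{j_i}}{j_i!^3}\,dy.
\end{equation}
The inner sum is the coefficient of $u^{k-q}$ in a power series $H_Q(u)$ with nonnegative coefficients. Since $\sum_jx^{3j}/j!^3\leq e^{3x}$ for $x\geq0$, we have for all $u>0$:
\begin{equation}
H_Q(u)\leq\exp\Bigl(n\bigl[3tA_m(Q)u^{1/3}+(|Q|+\eta_m)u\bigr]\Bigr).
\end{equation}

In the Poisson model we sum \eqref{upper} over $k$, which replaces the inner sum by $H_Q(1)$. In the uniform model $k=n$, and we bound the inner sum by $u^{q-n}H_Q(u)$ with $u=u(tA_m(Q),|Q|+\eta_m)$. This choice satisfies $u\leq1/\eta_m$, so $u^q$ is bounded independently of $Q$ and $n$. The other factors in \eqref{upper} are polynomial in $n$. Thus in both models:
\begin{equation}
\limsup_{n\to\infty}\frac1n\log Z_n(z)\leq\max_{Q\in\mathcal C(K)}\Phi(tA_m(Q),|Q|+\eta_m).
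\end{equation}
The functions being maximized are upper semicontinuous on a compact space, and they decrease to $\Phi(tA(Q),|Q|)$ as $m\to\infty$. Their maxima therefore decrease to $F_K(t)$.

We now prove the lower bound. Let $B\subset K$ be a disc of radius $R$, and take its center as the origin. Fix $C\in\mathcal C(K)$ and $0<\epsilon<\frac12$, and put:
\begin{equation}
C'=(1-2\epsilon)C+\epsilon B,\qquad C''=(1-2\epsilon)C+\tfrac\epsilon2B.
\end{equation}
Choose $m$ so that $4\delta\diam K\leq\epsilon R$. Then $(C')^m\subset C'+\epsilon B\subset K$. Choose contact points for $C$ which attain $A_m(C)$, and let $T_i$ be the corresponding tangent triangles of $C'$. By \eqref{legs} they are nondegenerate, and:
\begin{equation}\label{av}
a:=t\sum_i|T_i|^{1/3}\geq(1-2\epsilon)^{2/3}tA(C),\qquad v:=|C''|\geq(1-2\epsilon)^2|C|.
\end{equation}
Both $a$ and $v$ are positive.

Any convex set $P\subset K$ which meets every $T_i$ contains $C''$. Indeed, $h_P\geq h_{C'}-\delta\diam K$ at each $\theta_i$, and both support functions are Lipschitz with constant $\diam K$. Hence $h_P\geq h_{C'}-2\delta\diam K\geq h_{C''}$ everywhere.

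Now place a chain of $j_i\geq1$ points in the interior of each $T_i$, and place $l$ points in the interior of $C''$. The chains join up to a convex polygon, because $\ell_i$ supports both chains ending at $x_i$. By the last paragraph, the other $l$ points are interior to the hull of the chain points. So $N=\sum_ij_i$, and the configuration determines which label plays which role. With $k=l+\sum_ij_i$, Lemma \ref{chainvolume} gives:
\begin{equation}\label{lower}
n^kI_k(z)\geq\frac{(nv)^l}{l!}\prod_i\frac{((nt)^3|T_i|)^{j_i}}{j_i!^3\,(j_i+1)}.
\end{equation}
Let $u=u(a,v)$, and choose $j_i=nt(u|T_i|)^{1/3}+O(1)$ and $l=nvu+O(1)$. In the uniform model $au^{1/3}+vu=1$, so we can arrange that $k=n$. By Stirling's formula and \eqref{saddle}, the right side of \eqref{lower} is:
\begin{equation}
u^{-k}\exp\bigl(n(3au^{1/3}+vu)+O(\log n)\bigr)=\exp\bigl(n\Phi(a,v)+O(\log n)\bigr).
\end{equation}
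Thus $\liminf\frac1n\log Z_n(z)\geq\Phi(a,v)$. It remains to apply \eqref{av}, let $\epsilon\to0$, and maximize over $C$.
\end{proof}

\subsection{Proof of Lemma \ref{zeros}}

\begin{proof}
We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{hormander}. Suppose that subharmonic functions $\varphi_j$ on $\mathbb C$ are locally uniformly bounded above, and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $\varphi$. Along this subsequence, $\limsup\varphi_j\leq\varphi$ everywhere, with equality almost everywhere.

We claim that $K$ is $U$-regular whenever there are subharmonic functions $\varphi_j$ on $\mathbb C$ with these three properties:
\begin{enumerate}
\item[(i)] $\varphi_j(w)\leq\varphi_j(R)$ whenever $R>0$ and $|w|\leq R$;
\item[(ii)] $\varphi_j(R)\to f_K(R)$ for every $R>0$;
\item[(iii)] the mass of the measure $\Delta\varphi_j$ in $U$ tends to $0$.
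\end{enumerate}
By (i) and (ii), the compactness theorem applies and yields a limit $\varphi$ with $\varphi(w)\leq f_K(|w|)$ almost everywhere. Since $f_K$ is continuous, the sub-mean value inequality extends this bound to every $w$. For $w>0$ we also have $\varphi(w)\geq\limsup\varphi_j(w)=f_K(w)$, so equality holds there. By (iii), $\Delta\varphi=0$ on $U$ in the sense of distributions, so $\varphi$ is harmonic on $U$. This proves the claim.

Suppose \eqref{manyzeros} fails, so that $\nu_{K,n}(U)/n\to0$ along a subsequence. Along it, consider the functions $\frac1n\log|Z_n(n^2w)|$. They satisfy (i) because $Z_n$ has nonnegative coefficients, and (ii) by Lemma \ref{freeenergy}. They satisfy (iii) because the mass in question is $2\pi\nu_{K,n}(U)/n$. Hence $K$ is $U$-regular.

Finally, suppose that $U$-regular bodies $K_j$ converge to a convex body $K$, and let $\varphi_j$ be their associated functions. Then (i) holds because $f_{K_j}$ is nondecreasing, (ii) holds by Lemma \ref{continuity}, and (iii) is trivial. Hence $K$ is $U$-regular.
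\end{proof}

\subsection{Proofs of Lemmas \ref{corner} and \ref{oval}}

Both proofs use the identity theorem for real analytic functions. A set attaining the maximum in \eqref{variational} will be called a \emph{maximizer}.

\begin{proof}[Proof of Lemma \ref{corner}]
We first show that for $t>0$, no maximizer for $F_L(t)$ contains the corner $p$. Suppose that $C$ is one which does. There is an open arc of directions, of length $\omega>0$, in which $p$ is the only contact point of $L$, and hence of $C$. Let $B\subset L$ be a disc of radius $R$, and put $C_\epsilon=(1-\epsilon)C+\epsilon B\subset L$.

If $\theta_i$ and $\theta_{i+1}$ both lie in the arc, then $\alpha_i=\beta_i=0$ for $C$, while $\alpha_i=\beta_i=\epsilon R\tan(\delta/2)$ for $C_\epsilon$. There are at least $\omega/\delta-2$ such indices. For every other index, the legs for $C_\epsilon$ are at least $1-\epsilon$ times those for $C$. Using \eqref{legs} and letting $m\to\infty$, we obtain:
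\begin{equation}
A(C_\epsilon)\geq(1-\epsilon)^{2/3}A(C)+\tfrac\omega2(\epsilon R)^{2/3},\qquad|C_\epsilon|\geq(1-\epsilon)^2|C|.
\end{equation}
The gain is of order $\epsilon^{2/3}$ and the losses are $O(\epsilon)$. Since $\Phi$ is differentiable at $(tA(C),|C|)$ with $\partial_a\Phi>0$, the set $C_\epsilon$ does strictly better than $C$ for small $\epsilon$. (The point $(tA(C),|C|)$ is not the origin, because $F_L(t)>\Phi(0,0)$.) This is a contradiction.

Next, let $J\subset(0,\infty)$ be a compact interval. We claim that there is a $\rho>0$ such that all maximizers for $F_L(t)$ with $t\in J$ avoid the closed disc of radius $\rho$ about $p$. Otherwise there are $t_j\to t\in J$ and corresponding maximizers $C_j\to C$ with $p\in C$. By Lemmas \ref{Abasic} and \ref{continuity}:
\begin{equation}
\Phi(tA(C),|C|)\geq\limsup_{j\to\infty}\Phi(t_jA(C_j),|C_j|)=F_L(t).
\end{equation}
So $C$ is a maximizer containing $p$, which is impossible. With this $\rho$, every $K$ as in Theorem \ref{explicit}(a) contains all these maximizers. Therefore $F_K=F_L$ on $J$.

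It remains to choose $J$. If $F_L$ fails to be analytic at some $t_0>0$, take $J$ to be a neighborhood of $t_0$; then $F_K$ also fails to be analytic at $t_0$. If $F_L$ is analytic on $(0,\infty)$, take $J=[1,2]$. Were $F_K$ analytic on $(0,\infty)$ as well, the two functions would coincide there. Letting $t\to0$ would give $|K|=|L|$, which is impossible because $K$ is a proper closed subset of the convex body $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oval}]
The function $E(t)=\Phi(tA(K),|K|)$ is real analytic on $(0,\infty)$. Apply \eqref{dual} with $g=r^{-1/3}$, for which equality holds when $C=K$. Since $g+g''=\mu r$, we get for all $C\in\mathcal C(K)$:
\begin{equation}\label{firstvariation}
A(C)-A(K)\leq-\frac13\int_0^{2\pi}\mu r\,(h_K-h_C)\,d\theta.
\end{equation}
If $\mu\geq0$, then $K$ maximizes both $A$ and area in $\mathcal C(K)$, so $F_K=E$ is analytic.

Now suppose that $M=\max(-\mu)$ is positive. We show that $F_K=E$ for small $t$ and $F_K>E$ for large $t$, which rules out analyticity. The integral $\frac12\int rh_C\,d\theta$ is the mixed area of $K$ and $C$. It equals $|K|$ when $C=K$, and it is always at least $|C|$ by monotonicity of mixed areas. So \eqref{firstvariation} gives $A(C)-A(K)\leq\frac{2M}3(|K|-|C|)$. With $u=u(tA(K),|K|)$, it follows that:
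\begin{align}
\Phi(tA(C),|C|)&\leq3tA(C)u^{1/3}+|C|u-\log u\notag\\
&\leq E(t)+(|K|-|C|)\,(2Mtu^{1/3}-u).
\end{align}
As $t\to0$, the number $u$ has a positive limit, so the last factor is negative for small $t$. For such $t$ we have $F_K(t)=E(t)$.

For large $t$, choose a smooth function $\psi\geq0$, not identically zero, supported where $\mu<0$. For small $\epsilon>0$, the function $h_K-\epsilon\psi$ is the support function of a smooth oval $C\subset K$. By Lemma \ref{Asmooth} and integration by parts:
\begin{equation}
A(C)=A(K)-\frac\epsilon3\int_0^{2\pi}\mu r\psi\,d\theta+O(\epsilon^2).
\end{equation}
Fix $\epsilon$ so small that $A(C)>A(K)$. In the Poisson model it is immediate that $\Phi(tA(C),|C|)>E(t)$ for large $t$. In the uniform model, comparing with $v=0$ and with $u=a^{-3}$ gives:
\begin{equation}
3+3\log a\leq\Phi(a,v)\leq3+3\log a+va^{-3}.
\end{equation}
Hence $\Phi(tA(C),|C|)-E(t)\to3\log(A(C)/A(K))>0$ as $t\to\infty$.
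\end{proof}

\subsection{Proof of Theorem \ref{higher}}\label{highersec}

\begin{proof}
For $k\geq d+1$, let $V_k=V_k(K)$ be the largest volume of the convex hull of $k$ points of $K$. Let $\mathcal X_k\subset K^k$ be the set of $k$-tuples in convex position. Then $P(N=k)$ equals:
\begin{align}
\text{Uniform model:}\quad&\binom nk|K|^{-n}\int_{\mathcal X_k}|\conv(y)|^{n-k}\,dy,\\
\text{Poisson model:}\quad&\frac{n^k}{k!}\int_{\mathcal X_k}e^{-n(|K|-|\conv(y)|)}\,dy.
\end{align}
The essential supremum of $|\conv(y)|$ on $\mathcal X_k$ is $V_k$. To see this, shrink an optimal polytope slightly into the interior of $K$. If it has fewer than $k$ vertices, add vertices one at a time just beyond the center of a facet. All nearby tuples then lie in $\mathcal X_k$.

It follows that $\frac1n\log P(N=k)$ tends to $\log(V_k/|K|)$ in the uniform model and to $V_k-|K|$ in the Poisson model. So the theorem holds for $K$ as soon as, for some $k\geq d+2$:
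\begin{equation}\label{antidowker}
V_k^2<V_{k-1}V_{k+1}.
\end{equation}
(For the Poisson model, note that \eqref{antidowker} implies $2V_k<V_{k-1}+V_{k+1}$.) Each $V_k$ is continuous in $K$, so the bodies satisfying \eqref{antidowker} for some $k$ form an open set. To prove density, it suffices to approximate an arbitrary simplicial polytope $P$ with $m\geq d+2$ vertices.

Let $R$ be a $(d-2)$-dimensional face of $P$, with centroid $c$. Let $F_1=\conv(R,v_1)$ and $F_2=\conv(R,v_2)$ be the two facets containing it. The simplex $S=\conv(R,v_1,v_2)$ is a proper subset of $P$, so we can fix $\gamma\in(0,1)$ with $(1-\gamma^2)|P|>|S|$. Put $e_i=v_i-c$, and for small $\epsilon>0$ define:
\begin{equation}
p_1=c+\epsilon(\gamma e_1-e_2),\qquad p_2=c+\epsilon(\gamma e_2-e_1),\qquad K=\conv(P,p_1,p_2).
\end{equation}
Then $K\to P$ as $\epsilon\to0$. For small $\epsilon$, the point $p_i$ lies beyond $F_i$ and beneath every other facet of $P$. The pyramid $\conv(F_i,p_i)$ has volume $\epsilon|S|$, so $|\conv(P,p_i)|=|P|+\epsilon|S|$. The simplex $\conv(R,p_1,p_2)$ has volume $(1-\gamma^2)\epsilon^2|S|$.

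Project along the affine hull of $R$, using $e_1,e_2$ as a basis of the quotient plane. The rays through $(0,1)$, $(1,0)$, $(\gamma,-1)$ and $(-1,\gamma)$ divide this plane into four convex sectors. These contain, in order, the images of $P$, the first pyramid, the simplex, and the second pyramid. So the four pieces have disjoint interiors, and:
\begin{equation}\label{bigtwo}
V_m(K)\geq|P|,\qquad V_{m+2}(K)=|K|\geq|P|+2\epsilon|S|+(1-\gamma^2)\epsilon^2|S|.
\end{equation}

The volume of a convex hull is a convex function of each of its generating points. Hence $V_{m+1}(K)$ is attained by omitting one of the $m+2$ points which generate $K$. Omitting $p_1$ or $p_2$ leaves volume $|P|+\epsilon|S|$. If we omit a vertex $x$ of $P$, then as $\epsilon\to0$ the volume tends to that of the hull of $c$ and the other vertices of $P$. Because $d\geq3$, the point $c$ is not a vertex of $P$. So this hull misses $x$, and its volume is less than $|P|$. For small $\epsilon$ we therefore have $V_{m+1}(K)=|P|+\epsilon|S|$. Combining this with \eqref{bigtwo}:
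\begin{equation}
V_mV_{m+2}-V_{m+1}^2\geq\epsilon^2|S|\bigl((1-\gamma^2)|P|-|S|\bigr)>0.
\end{equation}
This is \eqref{antidowker} with $k=m+1$.
\end{proof}

\end{document}
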